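# Locally Connected Loops

Claude

*Autonomous unpublished manuscript*

## Introduction

A loop is what remains of a group when the associative law is dropped: there is a unit, and the equations $ax=b$ and $xa=b$ have unique solutions. Topological loops coordinatize topological nets and planes. Their systematic study goes back to Hofmann [Hof]; see also [HS]. The unit octonions are the standard compact example.

A locally compact, locally connected group of finite dimension is a manifold. This is the solution of Hilbert's fifth problem by Gleason [Gle] and Montgomery–Zippin [MZ]. Gleason and Palais [GP] showed that local compactness need not be assumed if the group is locally path connected. These results rest on tools such as one-parameter subgroups and Haar measure, which are not available for loops. One is left with the question whether a locally connected loop of finite dimension is a manifold, at least in Wilder's homological sense [Wil]. Homogeneity alone does not suffice, as the Menger curve shows.

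The closest results known to me assume local connectedness in higher degrees. Bredon [Br1] and Bryant [Bry] proved that a homogeneous ENR with finitely generated local homology is a generalized manifold; see [Val] for a survey. Löwen [Löw] obtained this conclusion for the lines of finite-dimensional stable planes, where the geometry supplies contractions. A single loop multiplication supplies no contractions. We show that none are needed.

*Let $X$ be a topological loop of finite dimension which is locally compact and locally connected, or locally path connected. Then $X$ is locally compact, and it is an orientable generalized manifold over every field* (2.4.2).

Division is used only from one side, and only by elements near a given point. The theorem therefore holds, apart from orientability, for coset spaces with a local cross section as well. There is also a version without any hypothesis on the dimension: *over a given field, a locally compact, locally connected loop either is a generalized manifold or has no local homology at all* (2.4.1). The infinite torus is an example of the second kind.

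The proof has three steps.

1. The support of a cycle of top dimension contains all small continua through any of its points. This gives local compactness. For groups and for locally homogeneous spaces the idea goes back to Montgomery [Mo1, Mo2]; see also [GP, BZ].
2. A single nonzero local homology class in degree $n$ yields a substitute for the Thom class of the diagonal. As in the classical proof of Poincaré duality [Spa, Ch. 6], we evaluate a product with this class in two ways. This determines all local homology.
3. A small essential cycle could be multiplied with a cycle of top dimension, which is impossible. This gives local connectedness in all degrees.

For the use of isotopies to move local homology classes, compare [Br2, V.17].

Over the integers we obtain a criterion. *If $X$ is connected, metrizable and of dimension $n$, then it is an ENR homology manifold if and only if some open set carries a nonzero integral $n$-cycle* (3.2.1). I do not know whether such a cycle always exists, nor whether the dimension of the generalized manifold can depend on the characteristic of the field. Whether $X$ must be locally euclidean is not decided here in dimensions greater than two.

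Chapter 1 introduces the spaces to which the method applies. Chapter 2 contains the three steps above, and Chapter 3 the integral criterion. The standard facts that we use are stated in Chapter 4.

### Notation

| | |
|---|---|
| $F$ | a field |
| $R$ | a field or $\mathbb Z$ |
| $H^\bullet$, $H^\bullet_c$ | sheaf cohomology with closed, respectively compact, supports |
| $\dim$, $\dim_R$ | covering dimension, cohomological dimension (4.2.1) |
| continuum | compact connected space |
| ENR | euclidean neighborhood retract |

All spaces are Hausdorff. If $W$ is open in $Y$, a class in $H_c^\bullet(W)$ and its extension to $H_c^\bullet(Y)$ are usually denoted by the same letter.

## Chapter 1. Rectifiable spaces

We isolate the property of loops that is needed, namely the existence of frames (1.1.2). Three classes of examples are given in 1.1.3. The second section shows that translation along a continuum does not change a cohomology class (1.2.1).

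The underlying spaces of left loops are known as rectifiable spaces; see [BR].

### 1.1 Frames

**1.1.1 Definition.** A *topological left loop* is a space $X$ with an element $e$ and continuous operations $xy$ and $x\backslash y$ such that
$$x(x\backslash y)=y=x\backslash(xy),\qquad xe=x .$$
Every topological loop is a left loop.

**1.1.2 Definition.** A *frame* at a point $e$ of a space $X$ consists of an open neighborhood $O$ of $e$ and homeomorphisms $\lambda_x$ of $X$, for $x\in O$, with the following properties: $\lambda_e=\mathrm{id}$, $\lambda_x(e)=x$, and both maps $(x,y)\mapsto\lambda_x^{\pm1}(y)$ are continuous on $O\times X$. We call $X$ *locally rectifiable* if there is a frame at every point.

Once a frame is fixed, we write
$$xy=\mu(x,y)=\lambda_x(y),\qquad x\backslash y=\lambda_x^{-1}(y),$$
and we use the same notation for sets. Thus $xe=x$, $ey=y$ and $x\backslash x=e$.

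**1.1.3 Proposition.** *The following spaces are locally rectifiable.*

1. *Every topological left loop. Here one can take $O=X$.*
2. *Every space on which a topological group $G$ acts continuously and transitively, such that an orbit map $G\to X$ has a local cross section.*
3. *Every compact space $X$ for which the first projection $\{(x,y)\mid x\ne y\}\to X$ is a locally trivial bundle.*

*Proof.* (1) A frame at $a$ is given by $\lambda_x(y)=x(a\backslash y)$.

(2) By translating and conjugating we get, at every point $e$, a local section $\sigma$ with $\sigma(x)e=x$. Put $\lambda_x=\sigma(x)\sigma(e)^{-1}$.

(3) Near $e$, choose a trivialization with fiber $X-\{e\}$ which is the identity over $e$. Extend it by $(x,e)\mapsto(x,x)$. For a small compact neighborhood $C$ of $e$, this is a bijection of $C\times X$ which preserves the first coordinate. Compact sets missing the diagonal have compact preimages missing $C\times\{e\}$. Hence the bijection is continuous along $C\times\{e\}$ as well, and so it is a homeomorphism. ∎

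**1.1.4 Lemma.** *If $X$ is locally rectifiable and locally connected, then every component of $X$ is locally rectifiable and homogeneous.*

*Proof.* If $x$ lies in the component of $e$, then $\lambda_x$ preserves this component. The orbits of the homeomorphism group of the component are open, so there is only one. ∎

### 1.2 Translation along continua

**1.2.1 Lemma.** *Fix a frame and a continuum $C\subseteq O$. Suppose either that $A\subseteq X$ is compact and $B=CA$, or that $X$ is locally compact and $A=B=X$. Let $V,W$ be open with $C\backslash W\subseteq V$. Then for $b\in H_c^\bullet(B\cap W;R)$ the class $\lambda_c^*b\in H_c^\bullet(A\cap V;R)$ does not depend on $c\in C$.*

*Proof.* In both cases $\mu:C\times A\to B$ is proper, and $\mu^{-1}(W)$ is open in $C\times(A\cap V)$. The class $\lambda_c^*b$ is the restriction of $\mu^*b\in H_c^\bullet(C\times(A\cap V))$ to the slice at $c$. Apply 4.1.2. ∎

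## Chapter 2. Finite-dimensional loops

In the first section we prove local compactness (2.1.3). We also show that the top cohomology of a connected open set is carried by any nonempty open subset (2.1.4). The second section determines the local homology (2.2.2), with no assumption on the dimension. The third section proves cohomological local connectedness (2.3.1). The main theorems follow in the last section.

### 2.1 Local compactness

**2.1.1 Definition.** A space is *finite-dimensional* if the covering dimensions of its compact subsets are bounded. It is *locally continuum connected* if for every neighborhood $U$ of a point $x$, the union of the continua in $U$ through $x$ is a neighborhood of $x$. Such a space is locally connected. Examples are the locally path connected spaces, and the locally compact, locally connected spaces.

An *$n$-cycle* on a locally compact space $Y$ is a linear map $s$ from $H^n_c(Y;R)$ to some $R$-module. It induces a cycle on each open subset. Its *support* $|s|$ is the closed set of all points $y$ such that $s$ is nonzero on every open neighborhood of $y$. If $\dim_RY\le n$ and $s\neq0$, then $|s|\neq\emptyset$ by 4.2.1.

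**2.1.2 Proposition.** *Let $X$ be locally rectifiable, and suppose that $\dim_RB\le n$ for all compact $B\subseteq X$. Let $A$ be compact, let $V$ be open, and let $s$ be an $n$-cycle on $A\cap V$. Then every $e\in|s|$ has a neighborhood $U$ in $X$ such that each continuum in $U$ through $e$ lies in $|s|$.*

*Proof.* Take a frame at $e$, and an open neighborhood $U\subseteq O$ of $e$ with $U\backslash U\subseteq V$. Let $C\subseteq U$ be a continuum through $e$, and put $B=CA$. Let $c\in C$, and let $W\subseteq U$ be an open neighborhood of $c$.

The set $c\backslash W\subseteq V$ is an open neighborhood of $e$. Hence there is a class $a\in H^n_c(A\cap(c\backslash W))$ with $s(a)\ne0$. The map $\lambda_c$ imbeds $A\cap(c\backslash W)$ as a closed subset of $B\cap W$. Since $\dim_RB\le n$, we have $a=\lambda_c^*b$ for some $b\in H^n_c(B\cap W)$.

By 1.2.1, the classes $a$ and $\lambda_e^*b=b|_{A\cap W}$ agree in $H^n_c(A\cap V)$. So $s$ is nonzero on $A\cap W$. As $W$ was arbitrary, $c$ lies in $A$ and in $|s|$. ∎

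**2.1.3 Theorem.** *A finite-dimensional, locally continuum connected, locally rectifiable space is locally compact.*

*Proof.* By 1.1.4 we may assume that the space is connected and homogeneous. Let $n$ be the maximum of $\dim_{\mathbb Z}A$ over all compact subsets $A$. Choose a compact $A$ and an open $V$ with $H^n_c(A\cap V;\mathbb Z)\ne0$. The identity map of this group is a nonzero cycle. By 2.1.2, the set $A$ is a neighborhood of every point in its support. ∎

*From here up to and including 2.4.1, the space $X$ is connected, locally connected, locally compact and locally rectifiable.* In particular it is homogeneous.

**2.1.4 Corollary.** *Suppose that $\dim_RX\le n$. If $W$ is open and connected, and $W_1\subseteq W$ is open and nonempty, then $H^n_c(W_1;R)\to H^n_c(W;R)$ is surjective.*

*Proof.* Let $s$ be the projection onto the cokernel. Its support is closed in $W$ and misses $W_1$. It is also open: apply 2.1.2 to a compact neighborhood $A$ of a point of $|s|$, and to an open neighborhood $V\subseteq A\cap W$ of that point. Hence $|s|=\emptyset$ and $s=0$. ∎

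### 2.2 The diagonal class

In this section the coefficients lie in $F$.

**2.2.1 Theorem.** *Let $s:H^n_c(V)\to F$ be a cycle on an open set $V\subseteq X$, and let $e\in|s|$. Then $e$ has an open neighborhood $U\subseteq V$ such that for every nonempty connected open set $W\subseteq U$:*

1. *$H^k_c(W)=0$ for $k>n$;*
2. *$s:H^n_c(W)\to F$ is bijective.*

*Proof.* We may assume that $\overline V$ is compact. Take a frame at $e$, and a compact connected neighborhood $D\subseteq O$ of $e$ with $DD\subseteq V$. Let $U$ be the interior of $D$. The map $\Phi(x,y)=(x,xy)$ is a homeomorphism of $D\times X$.

(a) Let $N\subseteq D$ be an open neighborhood of $e$. Choose $\tau\in H^n_c(N)$ with $s(\tau)=1$. The set $T=\Phi(D\times N)$ is open in $D\times V$. Define $t\in H^n_c(T)$ by
$$\Phi^*t=1\times\tau .$$
By 4.1.2, the extension of $t$ to $D\times V$ restricts to $\tau\in H^n_c(V)$ on every slice $\{x\}\times V$. This restriction comes from $H^n_c(xN)$. Since $N$ can be taken arbitrarily small, every $x\in U$ lies in $|s|$. Thus the map in (2) is surjective.

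(b) Now let $a\in H^k_c(W)$ with $k\ge n$. If $k=n$, assume that $s(a)=0$. We have to show that $a=0$.

The class $a$ comes from some $a_0\in H^k_c(W_0)$, where $W_0$ is open and connected, with compact closure $E\subseteq W$. The compact set $D-W$ misses $E$. So there is a compact neighborhood $K\subseteq D$ of $e$ with
$$(D-W)K\cap E=\emptyset .\tag{$*$}$$
Consider $\mu:D\times K\to X$. By $(*)$, the set $\mu^{-1}(W_0)$ is open in $W\times K$. The class $\mu^*a_0\in H^k_c(W\times K)$ restricts to $a$ on $W\times\{e\}$. By 4.1.2 we may shrink $K$ so that
$$\mu^*a_0=a\times1\quad\text{in }H^k_c(W\times K).$$

(c) Let $N$ be the interior of $K$, and take $\tau,T,t$ as in (a). In the compact space $D\times\overline V$ we have the classes
$$1\times a_0\in H^k_c(D\times W_0),\qquad a\times1\in H^k_c(W\times\overline V),\qquad t\in H^n_c(T).$$
Under $\Phi:D\times K\to D\times\overline V$ they pull back to $\mu^*a_0$, $a\times1$ and $1\times\tau$.

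By $(*)$ we have $T\cap(D\times E)\subseteq W\times E$. Hence both products $(1\times a_0)\cup t$ and $(a\times 1)\cup t$ define classes on $T\cap(W\times\overline V)$. This set is the homeomorphic image of $W\times N$ under $\Phi$, and by (b) the two classes have the same pullback. Extending them, we get
$$(1\times a_0)\cup t=(a\times1)\cup t\quad\text{in }H^{k+n}_c(W\times V).\tag{$**$}$$

(d) We apply to $(**)$ the map
$$\mathrm{id}\otimes s:\ \bigoplus_{i+j=k+n}H^i_c(W)\otimes H^j_c(V)\longrightarrow H^k_c(W),$$
which is zero on the summands with $j\ne n$.

For the right-hand side, extend $t$ to $D\times V$. Since $D$ is connected, the Künneth component of $t$ in $H^0(D)\otimes H^n_c(V)$ is $1\times\tau$. In all other components the second factor has degree less than $n$. So the right-hand side is mapped to $s(\tau)a=a$.

The left-hand side can be computed inside $D\times E$. There $t$ extends to a class in $H^n_c(W\times E)$. Write this class as $\sum u_i\times v_i$, with homogeneous $u_i\in H^\bullet_c(W)$ and $v_i\in H^\bullet(E)$. Then the left-hand side equals
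$$\sum\pm\,u_i\times(a_0\cup v_i).$$
The factor $a_0\cup v_i$ has degree $n$ only if $k=n$ and $v_i\in H^0(E)=F$. In that case $s(a_0\cup v_i)=v_i\,s(a)=0$. So the left-hand side is mapped to $0$, and $a=0$. ∎

**2.2.2 Corollary.** *Suppose that the local homology sheaf $\mathcal H_n$ of $X$ over $F$ is not zero (see 4.3.1). Then $\dim_FX=n$, the sheaf $\mathcal H_n$ is locally constant with stalk $F$, and $\mathcal H_k=0$ for $k\neq n$.*

*Proof.* A nonzero germ at $e$ is represented by a cycle $s$ with $e\in|s|$. Let $U$ be as in 2.2.1. Then $\dim_FU=n$, the sheaf $\mathcal H_n|U$ is freely generated by $s$, and $\mathcal H_k|U=0$ for $k>n$. By homogeneity the same holds near every point. If $\mathcal H_k\neq0$ for some $k<n$, this argument would give $\dim_FX=k$, a contradiction. ∎

### 2.3 Local acyclicity

**2.3.1 Theorem.** *Suppose that $\dim_RX=n$, and that some open set carries a nonzero $n$-cycle $s$ with values in $R$. Then every neighborhood $U$ of a point contains a compact connected neighborhood $K$ of that point such that $H^k(U;R)\to H^k(K;R)$ is zero for all $k>0$.*

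*Proof.* By homogeneity we may assume that the point is some $e\in|s|$. We may also assume that $U$ is compact. Take a frame at $e$. Choose a compact neighborhood $K\subseteq O$ of $e$, and open neighborhoods $W_0\subseteq W$ of $e$, such that $W$ is connected, lies in the domain of $s$, and
$$K\overline W\subseteq U,\qquad K\backslash W_0\subseteq W.$$
The image $s(H^n_c(W))$ is a nonzero ideal of $R$. After dividing by a generator, we have a map $s:H^n_c(W)\to R$ and a class $\tau$ with $s(\tau)=1$. By 2.1.4, $\tau$ comes from some $\tau_0\in H^n_c(W_0)$.

Consider $\mu:K\times\overline W\to U$. The set $\mu^{-1}(W_0)$ is open in $K\times W$, and $\mu^*\tau_0$ restricts to $\tau$ on $\{e\}\times W$. By 4.1.2 we may shrink $K$ so that it is connected and
$$\mu^*\tau_0=1\times\tau\quad\text{in }H^n_c(K\times W).$$
This fixes $K$.

Let $\alpha\in H^k(U)$ with $k>0$. Then $\alpha\cup\tau_0$ lies in $H_c^{n+k}(W_0)=0$. Therefore
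$$\mu^*\alpha\cup(1\times\tau)=0\quad\text{in }H^{n+k}_c(K\times W).$$
The class $\beta=\mu^*\alpha-(\alpha|_K)\times1\in H^k(K\times\overline W)$ vanishes on $K\times\{e\}$. By 4.1.2 it vanishes on $K\times\overline{W_1}$ for some open neighborhood $W_1\subseteq W$ of $e$. By 2.1.4, $\tau$ comes from $W_1$ as well. Hence $\beta\cup(1\times\tau)=0$.

It follows that $(\alpha|_K)\times\tau=0$. The cross product is injective, so $(\alpha|_K)\otimes\tau=0$. Applying $\mathrm{id}\otimes s$ gives $\alpha|_K=0$. ∎

### 2.4 The main theorems

**2.4.1 Theorem.** *Let $X$ be connected, locally connected, locally compact and locally rectifiable. For every field $F$ the following are equivalent:*

1. *$\dim_FX$ is finite.*
2. *Some local homology group of $X$ over $F$ is not zero.*
3. *$X$ is a generalized manifold over $F$.*

*If these conditions hold and there is a frame with $O=X$, then $X$ is orientable.*

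*Proof.* If $\dim_FX=n$, then some open set carries a nonzero $n$-cycle with values in $F$. Its support is not empty, so (1) implies (2). By 2.2.2 and 2.3.1, (2) implies (3). Condition (1) is part of (3).

Finally, suppose that there is a frame at $e$ with $O=X$. Let $s$ be an $n$-cycle on a neighborhood $V$ of $e$ whose germ at $e$ is not zero. Let $\sigma(x)$ be the germ at $x$ of the cycle $s\circ\lambda_x^*$. Given $x_0$, choose a compact connected neighborhood $C$ and an open neighborhood $W\subseteq C$ of $x_0$ with $C\backslash W\subseteq V$. By 1.2.1 the cycles $s\circ\lambda_x^*$, for $x\in C$, all agree on $W$. Thus $\sigma$ is a continuous section of $\mathcal H_n$ without zeros. ∎

**2.4.2 Theorem.** *Let $X$ be finite-dimensional, locally continuum connected and locally rectifiable. Then $X$ is locally compact, and each component of $X$ is a generalized manifold over every field. If $X$ is a topological left loop, then it is an orientable generalized manifold over every field.*

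*Proof.* Combine 2.1.3, 4.2.1 and 2.4.1 with 1.1.3 and 1.1.4. The components of a left loop are homeomorphic to each other. ∎

**2.4.3 Corollary.** *Let $X$ be a compact, connected, locally connected left loop of finite dimension, and put $n=\dim_FX$. Then $H^k(X;F)\cong\operatorname{Hom}(H^{n-k}(X;F),F)$ for all $k$. In particular $H^n(X;F)\cong F$.*

*Proof.* This is Poincaré duality, see 4.3.2. ∎

**2.4.4 Corollary.** *Let $X$ be any finite-dimensional topological left loop. Let $X^a$ be the same set, with the topology generated by the path components of open sets. Then $X^a$ is a locally compact left loop, and an orientable generalized manifold over every field.*

*Proof.* The space $X^a$ is locally path connected. A continuous map from a locally path connected space to $X$ is also continuous as a map to $X^a$. Applying this to $X^a\times X^a$, we see that $X^a$ is a topological left loop. Its compact subsets imbed in $X$, so it is finite-dimensional. Now use 2.4.2. ∎

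For groups this is the construction of [GP].

**2.4.5 Corollary.** *Let $X$ be as in 2.4.1 and second countable. If $\dim_FX\le2$ for one field $F$, then $X$ is a topological manifold.*

*Proof.* Use 2.4.1 and 4.3.2. ∎

## Chapter 3. Loops which are neighborhood retracts

Throughout this chapter, $X$ is connected, locally connected, locally compact, metrizable and locally rectifiable, and $n=\dim X$ is finite. Such a space is second countable and locally path connected, and $\dim_{\mathbb Z}X=n$.

An integral $n$-cycle makes 2.3.1 available over $\mathbb Z$. Since small closed paths commute, local simple connectedness follows (3.1.2). The local Hurewicz theorem then gives the criterion 3.2.1. Frames cannot be replaced here by mere homogeneity: Jakobsche [Jak] constructed homogeneous integral cohomology manifolds which are not ENRs.

### 3.1 Homotopy properties

In this section we assume that some open set carries a nonzero $n$-cycle $H^n_c(V;\mathbb Z)\to\mathbb Z$.

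**3.1.1 Lemma.** *Every compact neighborhood $L$ of a point contains a compact connected neighborhood $K$ of that point such that $H^k(L;G)\to H^k(K;G)$ is zero for all $k>0$ and all abelian groups $G$. The map $\check H_k(K;\mathbb Z)\to\check H_k(L;\mathbb Z)$ in Čech homology is then zero for all $k>0$.*

*Proof.* Apply 2.3.1 twice, to get $L\supseteq K'\supseteq K$. Each of the two restrictions is zero on the outer terms of the universal coefficient sequence 4.1.1(3). Hence their composite is zero on the middle term.

Let $P$ be the nerve of a finite open cover of $L$, and put $G=H_k(P;\mathbb Z)$. There is a class in $H^k(P;G)$ which evaluates to the identity of $G$. Its pullback to $K$ vanishes, so $\check H_k(K)\to H_k(P)$ is zero. This holds for every $P$. ∎

**3.1.2 Proposition.** *The space $X$ is $LC^1$.*

*Proof.* Fix a metric, a point $e$, a frame at $e$, and $\varepsilon>0$. Choose a path connected open neighborhood $U\subseteq O$ of $e$ such that $UU$ has diameter less than $\varepsilon$. Put $\pi=\pi_1(U,e)$. For closed paths $\alpha,\beta$ in $U$ at $e$, the square $(p,q)\mapsto\alpha(p)\beta(q)$ shows that their commutator is null-homotopic in $UU$.

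Choose compact neighborhoods $K\subseteq L\subseteq U$ of $e$ as in 3.1.1. Given $\eta>0$, cover $U$ by open sets of diameter less than $\eta$. Let $\pi_\eta\subseteq\pi$ be the normal subgroup generated by the closed paths in these sets, joined to $e$ in all possible ways. There is a regular covering of $U$ with the abelian deck group $G=\pi/\pi_\eta[\pi,\pi]$, see [Spa, 2.5.13]. Its class in $H^1(U;G)$ vanishes on $K$. So every closed path in $K$ at $e$ represents an element of $\pi_\eta[\pi,\pi]$. Within $UU$, such a path therefore bounds a singular disk with finitely many holes, whose boundary curves have diameter less than $\eta$.

The set $K$ does not depend on $\eta$. Using a Lebesgue number, we obtain the following statement.

> For each compact $Y\subseteq X$ and each $\varepsilon>0$ there is a $\delta>0$ with this property. Every closed path of diameter less than $\delta$ which meets $Y$ bounds, for every $\eta>0$, a singular disk with holes of diameter less than $\varepsilon$, whose inner boundary curves have diameter less than $\eta$.

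Now let $x\in X$, and let $\varepsilon$ be so small that the closed ball $Y$ of radius $3\varepsilon$ around $x$ is compact. Let $\delta_i\le\varepsilon$ belong to $Y$ and $2^{-i}\varepsilon$. Fill a given closed path in the open ball of radius $\delta_0/2$ around $x$ by a disk with holes, taking $\eta=\delta_1$. Fill each hole in the same way, taking $\eta=\delta_2$, and so on. In the domain we choose the holes as disjoint round disks in the interior of the previous ones, with diameters tending to zero.

All images lie in $Y$. Everything that is inserted into a hole of generation $i$ has diameter at most $2^{2-i}\varepsilon$. Hence the map extends continuously to the whole disk, and the path is null-homotopic in $Y$. ∎

### 3.2 The integral criterion

**3.2.1 Theorem.** *The following are equivalent:*

1. *For some open $V\subseteq X$ there is a nonzero homomorphism $H^n_c(V;\mathbb Z)\to\mathbb Z$.*
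2. *$X$ is an ENR, and for every $x\in X$ the pair $(X,X-\{x\})$ has the integral singular homology of $(\mathbb R^n,\mathbb R^n-\{0\})$.*

*Proof.* If (2) holds, then (1) follows from 4.3.2(3).

Assume (1). By 3.1.1, 3.1.2 and 4.3.3, the space $X$ is an ENR. Let $x$ lie in the support of the given cycle. For small connected neighborhoods $W$ of $x$, the group $H^n_c(W;\mathbb Z)$ maps onto $\mathbb Z$. Hence
$$H^n_c(W;F)=H^n_c(W;\mathbb Z)\otimes F\ne0$$
for every field $F$. By 2.4.1, $X$ is a generalized manifold of dimension $n$ over every field.

By 2.2.1, applied over $\mathbb Q$, the group $H^n_c(W;\mathbb Z)$ has rank one for small connected $W$. So $\operatorname{Hom}(H^n_c(W;\mathbb Z),\mathbb Z)$ is infinite cyclic, generated by a surjection. By 2.1.4 this generator stays surjective on smaller neighborhoods. Put $G_k=H_k(X,X-\{x\};\mathbb Z)$. Then 4.3.2(3) gives $G_n\cong\mathbb Z$, and $G_k=0$ for $k>n$.

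The universal coefficient theorem now yields $G_k\otimes\mathbb Q=0$ and $\operatorname{Tor}(G_k,\mathbb Z/p)=0$ for $k<n$ and all primes $p$. Thus $G_k=0$ for $k<n$. By homogeneity the same holds at every point. ∎

**3.2.2 Corollary.** *If $X$ imbeds in $\mathbb R^{n+1}$, then it is an ENR homology manifold. If $X$ contains an $n$-cell, then it is a topological manifold.*

*Proof.* Suppose that $X\subseteq\mathbb R^{n+1}$. Choose $V$ with $H^n_c(V;\mathbb Z)\neq0$, and a point in the support of the identity map of this group. Let $B$ be a small open ball around this point, so that $X\cap B$ is closed in $B$ and lies in $V$. Then $H^n_c(X\cap B;\mathbb Z)\ne0$. By Alexander duality this group is $\tilde H_0(B-X;\mathbb Z)$, which is free. So 3.2.1 applies.

An $n$-cell in $X$ is a neighborhood of its center, by 2.1.2. The second claim now follows from homogeneity. ∎

## Chapter 4. Tools

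This chapter lists the results from the literature on which the proofs depend. All spaces in it are locally compact.

### 4.1 Cohomology with compact supports

If $W$ is open in a compact space $P$, then $H_c^\bullet(W)=H^\bullet(P,P-W)$. The relative cup product gives pairings $H_c^\bullet(W)\otimes H_c^\bullet(W')\to H_c^\bullet(W\cap W')$. They commute with extension and with pullback.

**4.1.1 Proposition** [Br2, II.10, II.13–II.15].

1. *$H_c^\bullet$ is contravariant for proper maps and covariant for open inclusions, and it turns directed unions of open sets into direct limits. It has the exact sequence of a closed subset, and the Mayer–Vietoris sequence of two open subsets.*
2. *The cross product $H^\bullet_c(Y;R)\otimes H^\bullet_c(Z;R)\to H^\bullet_c(Y\times Z;R)$ is injective. It is bijective if $R$ is a field.*
3. *For every abelian group $G$ there is a natural exact sequence*
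$$0\to H^k_c(Y;\mathbb Z)\otimes G\to H^k_c(Y;G)\to\operatorname{Tor}(H^{k+1}_c(Y;\mathbb Z),G)\to0 .$$

**4.1.2 Lemma.** *Let $K$ be compact, let $\xi\in H^\bullet_c(K\times Y;R)$, and let $\xi_c$ be the restriction of $\xi$ to $\{c\}\times Y$. Then $\xi=1\times\xi_c$ on $K'\times Y$ for some compact neighborhood $K'$ of $c$ in $K$. If $K$ is connected, then $\xi_c$ does not depend on $c$.*

*Proof.* The class $\xi-1\times\xi_c$ vanishes on $\{c\}\times Y$. By continuity [Br2, II.14], it vanishes on some $K'\times Y$. In particular $c\mapsto\xi_c$ is locally constant. ∎

### 4.2 Dimension

**4.2.1 Proposition** [Br2, II.16]. *Let $\dim_RY$ be the least $n$ such that $H^k_c(W;R)=0$ for all open $W\subseteq Y$ and all $k>n$. Then $\dim_RY$ is the supremum of $\dim_RA$ over the compact subsets $A$, and it can be computed on any open cover. For compact $A$ we have $\dim_RA\le\dim A$. If $Y$ is second countable and $\dim Y$ is finite, then $\dim_{\mathbb Z}Y=\dim Y$.*

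*If $\dim_RY\le n$, then $H^n_c(Y;R)$ is generated by the images of the groups $H^n_c(W;R)$, where $W$ runs through any open cover.*

The last assertion follows from the Mayer–Vietoris sequence.

### 4.3 Generalized manifolds and retracts

**4.3.1 Definition** (cp. [Br2, V.16]). The *local homology sheaf* $\mathcal H_k$ of $Y$ over $F$ is generated by the presheaf $W\mapsto\operatorname{Hom}(H^k_c(W;F),F)$. Its stalks are the local homology groups in the sense of Borel and Moore. We call $Y$ a *generalized $n$-manifold over $F$* if the following hold:

1. $\dim_FY$ is finite.
2. Every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that $\tilde H^\bullet(U;F)\to\tilde H^\bullet(V;F)$ is zero.
3. $\mathcal H_k=0$ for $k\ne n$, and $\mathcal H_n$ is locally constant with stalk $F$.

It is *orientable* if $\mathcal H_n$ is constant.

**4.3.2 Theorem** [Br2, V.3, V.9, V.12, V.16], [Wil].

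1. *If $Y$ is an orientable generalized $n$-manifold over $F$, then $H^k(Y;F)\cong\operatorname{Hom}(H_c^{n-k}(Y;F),F)$.*
2. *A second countable generalized manifold of dimension at most two is a topological manifold.*
3. *If $Y$ is an ENR, then its singular local homology agrees with its Borel–Moore local homology, over $\mathbb Z$ and over every field. In particular, if $\dim Y=n$, then $H_k(Y,Y-\{y\};\mathbb Z)$ vanishes for $k>n$. For $k=n$ it is the direct limit of $\operatorname{Hom}(H^n_c(W;\mathbb Z),\mathbb Z)$ over the open neighborhoods $W$ of $y$.*

**4.3.3 Theorem (Hurewicz)** [Hur], [New], [Hu, V.7.1]. *Let $Y$ be separable, metrizable and $LC^1$. Suppose that $Y$ is locally connected in every degree with respect to integral Čech homology. Then $Y$ is $LC^k$ for all $k$. If $\dim Y$ is finite, then $Y$ is an ENR.*
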